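\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16.5cm,totalheight=23.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

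\title{Equivalence of the quantised mapping class group actions on the moduli spaces of three-dimensional spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalised shear coordinates relate the moduli spaces of three-dimensional spacetimes with cusped Cauchy surface to the cotangent bundle of Teichm\"uller space, with one mapping class group action for each sign of the curvature. We decide which of these actions are equivalent after quantisation. For every such surface and every value of Planck's constant, the anti-de Sitter and the flat representation are unitarily equivalent. Both are infinite multiples of the regular representation of the mapping class group modulo a finite subgroup. The main step is to show that the representation of quantum Teichm\"uller theory is square-integrable, which we deduce from a McShane inequality for operators. The de Sitter representation, in its lattice form, is never equivalent to the other two.
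\end{abstract}

\section{Introduction}

\subsubsection*{Moduli spaces of spacetimes and their symmetries}

The phase space of three-dimensional gravity on $\R\times S$ is the moduli space of maximal globally hyperbolic spacetimes of constant curvature $\Lambda\in\{-1,0,1\}$. The work of Mess \cite{Mess} and of Benedetti and Bonsante \cite{BB} describes it in terms of the Teichm\"uller space $\cT(S)$. For a cusped surface $S$, Meusburger and Scarinci \cite{MS} introduced generalised shear coordinates $x+\ell y$ on it, with $\ell^2=-\Lambda$. Their main result is that in these coordinates the gravitational symplectic structure is that of $T^*\cT(S)$ for every $\Lambda$, and that the mapping class group $\Mod(S)$ preserves it.

This identification of the phase spaces does not respect their symmetries. It produces three different actions of $\Mod(S)$, of which the de Sitter one is single-valued only on the exponentiated coordinates. It was suggested in \cite[Section 5.1]{MS} that the quantised actions are what tells the three quantum theories apart.

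\subsubsection*{Wick rotations and quantisation}

The natural strengthening of this result is an equivariant identification. In the classical theory, for closed surfaces, it is provided by the symplectic Wick rotations of Scarinci and Schlenker \cite{SS}. These non-linear maps do not come with operators between Hilbert spaces, so they leave the quantum question open.

The coordinates of \cite{MS} were quantised by Kim and Scarinci \cite{KS,Kim}. For $\Lambda=-1$ they recover a representation of Fock and Goncharov \cite{FG}, the double of the projective representation $U$ of quantum Teichm\"uller theory \cite{CF,Kas}. For $\Lambda=0$ they obtain a representation which contains no quantum dilogarithm. For $\Lambda=1$ they propose operators on the same Hilbert space. There is also an earlier quantisation of exponentiated complex shear coordinates on a lattice, from complex Chern-Simons theory at level zero \cite{DGG}.

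Much is known about the behaviour of $U$ and of Virasoro conformal blocks under cutting of the surface \cite{Tes,BGKRX}. To our knowledge, however, the type of $U$ and the equivalence classes of the gravitational representations have not been determined. The closest statement concerns the closed torus, where Carlip and Nelson \cite{CN} split the Hilbert space into orthogonal fundamental regions for the modular group.

\subsubsection*{Comparison of the quantised actions}

Let $\Gamma$ be the quotient of $\Mod(S)$ by the finite kernel of its action on $\cT(S)$, and let $\lambda$ be its regular representation. Write $\rho^\hbar_{-1}$, $\rho_0$ and $\rho_1^\hbar$ for the anti-de Sitter, the flat and the lattice de Sitter representation. Our main result, Theorem \ref{thm:main}, is that
\[
\rho^\hbar_{-1}\;\cong\;\rho_0\;\cong\;\lambda^{\oplus\infty}\;\not\cong\;\rho_1^\hbar
\]
for every $\hbar>0$ and every punctured surface with $\dim\cT(S)>0$. Thus the flat and anti-de Sitter theories can be identified equivariantly even after quantisation, while the quantum symmetry does detect a positive cosmological constant. We use the lattice theory for $\Lambda=1$ because the continuous operators proposed in \cite{KS} do not satisfy the pentagon relation. This is shown in Appendix \ref{app}, on which nothing else depends.

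The main step is Theorem \ref{thm:L2}: the representation $U$ is square-integrable, for arbitrary boundary lengths. It follows that $U$ is far from irreducible, and that the sum over the pure mapping class group in anti-de Sitter quantum gravity converges absolutely on a dense space of states.

The proof quantises the subdivision of a horocycle which underlies McShane's identity \cite{McS}. Its classical form in cluster coordinates is due to Bowditch \cite{Bow} and to Huang and Sun \cite{HS}, and a quantum version is suggested by the deformed Mirzakhani recursion of \cite{CEMR}. We need and prove only an inequality. We do not compute the von Neumann dimension of $U$, decide whether $\rho_1^\hbar$ depends on $\hbar$, or treat closed surfaces.

\section{Shear coordinates and quantum Teichm\"uller theory}

This section fixes conventions and collects the known results we use. The surface $S$ is oriented, has genus $g$ and $s\geq1$ punctures, and satisfies $3g-3+s\ge1$. Arcs are simple and ideal. Triangulations are ideal and may contain self-folded triangles. Both are taken up to isotopy.

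\subsection{Shear coordinates}\label{sec:shear}

\subsubsection*{Coordinates and Whitehead moves}

Let $\tau$ be a triangulation, with $E$ edges. Given a hyperbolic metric, lift an edge $\alpha$ to the geodesic $(0,\infty)$ in the upper half-plane, so that the adjacent triangles have third vertices $-1$ and $t>0$. Its shear coordinate is $x^\alpha=\log t$. We call $(0,t)$, $(-1,\infty)$ the positive and $(-1,0)$, $(t,\infty)$ the negative sides of $\alpha$. Let $n^\pm_{\alpha\beta}$ count the positive or negative sides which cover $\beta$, so that $n^+_{\alpha\beta}=n^-_{\beta\alpha}$. The Weil-Petersson bracket is
\[
\{x^\alpha,x^\beta\}=\varepsilon^{\alpha\beta}=n^+_{\alpha\beta}-n^-_{\alpha\beta}.
\]
Let $c^i(x)$ be the sum of the $x^\alpha$ over all ends of edges at the $i$th puncture. The coordinates identify $\cT(S)$ with $\Ker c\subset\R^E$, which is spanned by the rows $\varepsilon^\alpha$ of $\varepsilon$.

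If $\alpha$ borders two distinct triangles, the Whitehead move along $\alpha$ gives a triangulation $\tau'$ with coordinates
\[
W_\alpha:\qquad x'^\alpha=-x^\alpha,\qquad x'^\beta=x^\beta+n^-_{\alpha\beta}x^\alpha+\varepsilon^{\alpha\beta}\log(1+e^{x^\alpha})\quad(\beta\ne\alpha).
\]
Its \emph{linear part} $A_\alpha\in\mathrm{GL}(E,\Z)$ is obtained by omitting the logarithm. Both maps are Poisson and preserve $c$.

\subsubsection*{Relations between the moves}

\begin{theorem}[Harer \cite{Har}, Penner \cite{Pen}, Hatcher \cite{Hat}]\label{thm:flip}
The graph of triangulations and Whitehead moves is connected. It becomes simply connected when a square or pentagon is attached for each system of $E-2$ disjoint arcs cutting $S$ into unpunctured polygons. The triangulations containing a given arc span a connected subgraph.
\end{theorem}

Let $\alpha,\beta$ be the diagonals of a triangulated pentagon, with $\varepsilon^{\alpha\beta}=1$. The moves along $\alpha,\beta$ and the moves along $\beta,\alpha,\beta$ lead to the same triangulation. If only linear parts are applied, the edges being moved have coordinates $x^\alpha,x^\beta$ in the first sequence and $x^\beta,x^\alpha+x^\beta,x^\alpha$ in the second. Letting $x^\alpha,x^\beta\to-\infty$ shows that both sequences have the same linear part. So if each move is represented by $A_\alpha$ together with an operator $F(\alpha)$, the pentagon relation amounts to a five-term identity
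\begin{equation}\label{eq:five}
F(\alpha)F(\beta)=F(\beta)F(\alpha+\beta)F(\alpha).
\end{equation}

\subsubsection*{The mapping class group}

Let $\PMod(S)$ be the subgroup of $\Mod(S)$ fixing each puncture. Let $N$ be the kernel of the action of $\Mod(S)$ on $\cT(S)$, and $\Gamma=\Mod(S)/N$. The group $N$ is trivial unless $(g,s)$ is $(1,1)$, $(1,2)$ or $(0,4)$, where it is the finite group generated by the hyperelliptic involutions \cite{FM}. In these cases it preserves a triangulation: respectively an arbitrary one, a double cover of a triangulation of the once-punctured torus, and the tetrahedron.

\subsection{Quantum Teichm\"uller theory}

\subsubsection*{The quantum dilogarithm}

Fix $\hbar>0$. Commutation relations between self-adjoint operators are understood in Weyl form, and linear combinations of such operators are closed. Inner products are antilinear in the first argument.

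Let $\Phi$ be Faddeev's quantum dilogarithm, normalised as the function $\Phi^\hbar$ of \cite{FG}. It is holomorphic and non-zero for $|\Im z|<\pi(1+\hbar)$, tends to $1$ as $\Re z\to-\infty$ uniformly on closed substrips, and satisfies
\begin{equation}\label{eq:Phi}
\overline{\Phi(z)}\,\Phi(\bar z)=1,\qquad
\frac{\Phi(z+\pi i\hbar)}{\Phi(z-\pi i\hbar)}=1+e^z,\qquad
\Phi(z)\Phi(-z)=\Phi(0)^2e^{z^2/4\pi i\hbar}.
\end{equation}
If $[\bv,\bw]=2\pi i\hbar$, then $\Phi(\bv)\Phi(\bw)=\Phi(\bw)\Phi(\bv+\bw)\Phi(\bv)$, see \cite{W00,FG}.

A \emph{Weyl system} for $\tau$ is a family of self-adjoint operators with $[\bx^\alpha,\bx^\beta]=2\pi i\hbar\,\varepsilon^{\alpha\beta}$. A move along $\alpha$ transforms it into the Weyl system
\begin{equation}\label{eq:qflip}
\bx'=\Phi(\bx^\alpha)\,(A_\alpha\bx)\,\Phi(\bx^\alpha)^{-1}
\end{equation}
for $\tau'$. The identities above and Theorem \ref{thm:flip} give the basic result of the theory.

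\begin{theorem}[Chekhov-Fock \cite{CF}, Kashaev \cite{Kas}, Fock-Goncharov \cite{FG}]\label{thm:CF}
The system $\bx_\tau$ obtained from a Weyl system for $\tau_0$ by a sequence of moves from $\tau_0$ to $\tau$ does not depend on the sequence.
\end{theorem}

\subsubsection*{The representation}

Let $p$ be the first puncture, and call an arc with both ends at $p$ a \emph{loop}. We choose $\tau_0$ so that every other puncture lies inside a self-folded triangle bounded by a loop. Then $\tau_0$ is determined by its loops.

For $l\in\R^s$ there is an irreducible Weyl system for $\tau_0$ with $c^i(\bx)=l_i$, unique up to equivalence. We realise it on $\cH=L^2(\R^{3g-3+s})$ by real affine combinations of positions and momenta. By the Stone-von Neumann theorem, each $\varphi\in\PMod(S)$ determines a unitary $U_\varphi$, up to a phase, with
\[
U_\varphi\,\bx^\alpha_\tau\,U_\varphi^{-1}=\bx^{\varphi\alpha}_{\varphi\tau}\qquad\text{for all }\tau,\alpha .
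\]
This is the projective representation $U$ with boundary lengths $l$.

In the cusped case $l=0$ it is defined on all of $\Mod(S)$. Moreover, if $\nu\in N$ and $\tau$ is $N$-invariant, then $x^{\nu\alpha}=x^\alpha$ on $\Ker c$. Hence $\bx_\tau^{\nu\alpha}=\bx_\tau^\alpha$ and $U_\nu$ is a scalar. So for $l=0$ we obtain a projective representation of $\Gamma$.

Let $\cG\subset\cH$ be the span of the Gaussians $t\mapsto e^{-t\cdot t+w\cdot t}$ with complex $w$. It is dense. For each real affine combination $\bv$ of positions and momenta, it lies in the domain of $e^{\bv}$ and is invariant under it.

\section{Quantised moduli spaces of 3d gravity}

We now describe the three representations to be compared. On $L^2(\Ker c)$, the real and imaginary parts of the generalised shear coordinates act as multiplication by $x^\alpha$ and as $y^\alpha=\pi i\hbar\{x^\alpha,\cdot\,\}$. A move from $\tau$ to $\tau'$ is represented by
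\begin{equation}\label{eq:K}
K_\alpha f=F_\Lambda(x^\alpha,y^\alpha)\,(f\circ A_\alpha),
\end{equation}
which maps wave functions for $\tau'$ to wave functions for $\tau$. A mapping class $\varphi$ acts by relabelling a wave function for $\tau$ as one for $\varphi\tau$ and transporting it back with these operators.

\subsection{Flat and anti-de Sitter spacetimes}

After absorbing $\hbar$ into $y$, the functions of Kim and Scarinci \cite{KS} are
\[
F_0(x,y)=(1+e^x)^{y/\pi i\hbar},\qquad F_{-1}(x,y)=\Phi(x+y)\,\Phi(x-y)^{-1}.
\]
For $\Lambda=0$ one has $K_\alpha f=f\circ W_\alpha$. Thus $\rho_0$ is the natural representation on $L^2(\cT(S))$ for the Weil-Petersson volume.

For $\Lambda=-1$, take $l=0$ and let $\Op_\tau:e^{ik\cdot x}\mapsto e^{ik\cdot\bx_\tau}$ be the Weyl quantisation. Up to a constant, it is a unitary from $L^2(\Ker c)$ to the Hilbert-Schmidt operators on $\cH$. It turns $x^\alpha+y^\alpha$ and $x^\alpha-y^\alpha$ into left and right multiplication by $\bx_\tau^\alpha$. By \eqref{eq:qflip}, $\Op_{\tau'}(f)=\Op_\tau(K_\alpha f)$. Hence $\varphi$ acts by conjugation with $U_\varphi$, that is,
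\begin{equation}\label{eq:double}
\rho^\hbar_{-1}\cong U\otimes\overline U .
\end{equation}

\subsection{De Sitter spacetimes}

For $\Lambda=1$ the Whitehead moves act on the exponentials $Z^\alpha=e^{x^\alpha+iy^\alpha}$. The variables $y^\alpha$ are then angles, and their conjugates have discrete spectrum. Following \cite{DGG}, we put $q=e^{-\pi\hbar}$ and $x=\pi\hbar m$, and work on $\ell^2(\Z^E\cap\Ker c)$, where
\[
Z^\alpha|m\rangle=q^{-m^\alpha}|m+\varepsilon^\alpha\rangle .
\]
Let
\[
e_q(Z)=\prod_{n\ge1}(1+q^{2n-1}Z)^{-1}=\sum_{a\ge0}k_aZ^a,\qquad k_a=\frac{(-q)^a}{(1-q^2)\cdots(1-q^{2a})},
\]
where the series converges for $|Z|<q^{-1}$. In \eqref{eq:K} we use $F_1(Z^\alpha)$, where $F_1(Z)=e_q(Z)/e_q(\bar Z)$ is extended continuously along each circle $|Z|\in q^\Z$.

\begin{theorem}[Woronowicz \cite{W92}]\label{thm:Wor}
On $\ell^2(\Z^2)$ let $Z_1|a,b\rangle=q^{-a}|a,b+1\rangle$ and $Z_2|a,b\rangle=q^{-b}|a-1,b\rangle$, and let $Z_{12}$ be the closure of $qZ_2Z_1$. Then
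$F_1(Z_1)F_1(Z_2)=F_1(Z_2)F_1(Z_{12})F_1(Z_1)$.
\end{theorem}

In the notation of \cite{W92}, this combines $R\dotplus S=F_\mu(R^{-1}S)\,R\,F_\mu(R^{-1}S)^*$ with $F_\mu(R\dotplus S)=F_\mu(R)F_\mu(S)$, for $\mu=q$, $R=qZ_2$, $S=qZ_{12}$ and $F_\mu(qZ)=F_1(Z)$.

Theorem \ref{thm:Wor} gives \eqref{eq:five} on each coset of $\Z\varepsilon^\alpha+\Z\varepsilon^\beta$. Moves in disjoint quadrilaterals commute. Finally, let $\vartheta(Z)=\sum_{n\in\Z} q^{n^2}Z^n$ and $Z=q^{-m}V$ with $m\in\Z$, $|V|=1$. Jacobi's triple product gives
\[
F_1(Z)F_1(Z^{-1})=\vartheta(q^{2m}Z)/\vartheta(Z)=V^{-m}.
\]
This cancels the linear part $x\mapsto x-x^\alpha\varepsilon^\alpha$ of a move performed twice. By Theorem \ref{thm:flip} we obtain a unitary representation $\rho_1^\hbar$ of $\Mod(S)$.

\section{Quantised horocycles}

In this section we attach positive operators to the segments of a horocycle around $p$. We show that they add up under Whitehead moves, and deduce a McShane inequality.

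\subsection{Corner operators}

\subsubsection*{Rays and corners}

Fix a complete hyperbolic metric of finite area on $S$ and straighten all arcs. Identify the universal cover with the upper half-plane so that $p$ lifts to $\infty$, with stabiliser generated by $z\mapsto z+1$. A \emph{ray} is a number $r\in\R$ such that the vertical line over $r$ covers an arc. It is a \emph{loop ray} if this arc is a loop.

The rays of a triangulation cut $\R$ into intervals, its \emph{corners}. A corner $\kappa=[r,r']$ spans a triangle with left side $(r,\infty)$, right side $(r',\infty)$ and base $(r,r')$. Let $d_\kappa\in\Z^E$ be the basis vector of the base minus those of the other two sides. Classically, the width of $\kappa$ is the monomial in Penner's lambda lengths \cite{Pen} with exponent $d_\kappa$. We quantise its logarithm.

A \emph{horocyclic system} for $\tau$ is a Weyl system together with self-adjoint operators $\bet_\kappa$, one for each corner, such that
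\begin{equation}\label{eq:horo}
[\bet_\kappa,\bx^\beta]=2\pi i\hbar\,d_\kappa^\beta,\qquad \bet_{\kappa_+}-\bet_{\kappa_-}=\bx^\alpha
\end{equation}
whenever $\kappa_-$ and $\kappa_+$ are the corners to the left and right of a lift of $\alpha$. These conditions are compatible because $d_{\kappa_+}-d_{\kappa_-}=\varepsilon^\alpha$, and one $\bet_\kappa$ determines all others.

To construct such a system for $\tau_0$, choose a corner $\kappa_0$ and put $t=-\frac12d_{\kappa_0}$. Counting ends of edges gives $c(t)=(1,0,\dots,0)$. On $\hat\cH=L^2(\R,du)\otimes\cH$ set
\begin{equation}\label{eq:model}
\hat\bx^\alpha=\bx^\alpha+t^\alpha u,\qquad \bet_{\kappa_0}=-4\pi i\hbar\,\partial_u .
\end{equation}
This system is irreducible. The boundary length at $p$ has become the operator $l_1+u$, and the other lengths are still scalars. We work on $\hat\cH$ and omit the hat on $\bx$ until the proof of Theorem \ref{thm:L2}.

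\subsubsection*{Transformation under Whitehead moves}

Consider a move along $\alpha$. At most one side of each triangle covers $\alpha$. A corner $\kappa$ with base $\alpha$ splits into a left part $\kappa_-$ and a right part $\kappa_+$. Two corners $\kappa_-,\kappa_+$ separated by $\alpha$ merge into one corner $\kappa$. All other corners persist. We put
\begin{equation}\label{eq:rule}
\begin{aligned}
&\text{splitting:} && \bet^\circ_{\kappa_-}=\bet_\kappa+\bx^\alpha,\quad \bet^\circ_{\kappa_+}=\bet_\kappa,\\
&\text{merging:} && \bet^\circ_\kappa=\bet_{\kappa_-}=\bet_{\kappa_+}-\bx^\alpha,\\
&\text{otherwise:} && \bet^\circ_\kappa=\bet_\kappa,
\end{aligned}
\end{equation}
and complete \eqref{eq:qflip} by $\bet'=\Phi(\bx^\alpha)\bet^\circ\Phi(\bx^\alpha)^{-1}$.

The result satisfies \eqref{eq:horo} for $\tau'$. Indeed, the difference of the $\bet^\circ$ across the new edge is $-\bx^\alpha$, and across $\beta\neq\alpha$ it is $\bx^\beta+n^+_{\beta\alpha}\bx^\alpha=(A_\alpha\bx)^\beta$. Replacing $\bx$ by $A_\alpha\bx$ changes the commutators by $d^\alpha\mapsto-d^\alpha$, $d^\beta\mapsto d^\beta+n^-_{\alpha\beta}d^\alpha$. This takes $d_\kappa$ to $d_{\kappa_+}$ in a splitting and $d_{\kappa_-}$ to $d_\kappa$ in a merging, and fixes the vectors of the persisting corners.

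By \eqref{eq:Phi}, conjugation with $\Phi(\bx^\alpha)\Phi(-\bx^\alpha)$ sends $\bet_\kappa$ to $\bet_\kappa-d_\kappa^\alpha\bx^\alpha$, while applying \eqref{eq:rule} twice sends it to $\bet_\kappa+d_\kappa^\alpha\bx^\alpha$. So performing the move twice restores the system.

\subsubsection*{Additivity of widths}

For a self-adjoint operator $\bv$, let $Q[\bv](\psi)=\|e^{\bv/2}\psi\|^2$, with value $\infty$ outside the domain. The next lemma is a version for quadratic forms of a known property of $\Phi$, compare \cite{W00}.

\begin{lemma}\label{lem:form}
If $[\bv,\bx]=2\pi i\hbar$, then $Q[\bv](\Phi(\bx)\psi)=Q[\bv](\psi)+Q[\bv+\bx](\psi)$ for every vector $\psi$.
\end{lemma}

\begin{proof}
We may assume that $\bx=x$ and $\bv=2\pi i\hbar\,\partial_x$ on a space of vector-valued $L^2$ functions on $\R$. By the Paley-Wiener theorem, $Q[\bv](\psi)$ is finite if and only if $\psi$ lies in the Hardy space $H^2$ of the strip $0<\Im z<\pi\hbar$. It then equals $\int\|\psi(x+\pi i\hbar)\|^2dx$. With $G(z)=e^{z^2/4\pi i\hbar}$ we have $Q[\bv+\bx](\psi)=Q[\bv](G\psi)$.

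On the closed strip, $|G(z)|=e^{\Re z\,\Im z/2\pi\hbar}$. By the last identity in \eqref{eq:Phi} and the limit of $\Phi$ at $-\infty$, the ratio $|\Phi|/(1+|G|)$ is bounded above and away from zero there. So $\Phi\psi\in H^2$ if and only if both $\psi$ and $G\psi$ lie in $H^2$. In that case the claim follows from $|\Phi(x+\pi i\hbar)|^2=1+e^x=1+|G(x+\pi i\hbar)|^2$.
\end{proof}

\begin{proposition}\label{prop:add}
If $r<r'$ are rays of two triangulations related by a move, then the form $\sum_{\kappa\subset[r,r']}Q[\bet_\kappa]$ is unchanged by the move. The horocyclic system obtained from \eqref{eq:model} by a sequence of moves from $\tau_0$ to $\tau$ depends only on $\tau$.
\end{proposition}

\begin{proof}
If $\kappa$ splits, then $d_\kappa^\alpha=1$, and Lemma \ref{lem:form} gives $Q[\bet_\kappa]=Q[\bet'_{\kappa_-}]+Q[\bet'_{\kappa_+}]$. A merging is a splitting for the inverse move. If $\kappa$ persists, then $d_\kappa^\alpha=0$ and $\bet'_\kappa=\bet_\kappa$. This proves the first claim.

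For the second it suffices to go once around a square or pentagon of Theorem \ref{thm:flip}, from a starting vertex of our choice. Let $r<r'$ be consecutive rays of the corresponding system of $E-2$ arcs. They bound a corner of one of the polygons. Start at a triangulation in which no diagonal ends in this corner, so that $\kappa=[r,r']$ is one of its corners. By the first claim the closed form $Q[\bet_\kappa]$ returns to itself, and hence so does $\bet_\kappa$. The operators $\bx^\alpha$ return by Theorem \ref{thm:CF}, and the remaining corner operators by \eqref{eq:horo}.
\end{proof}

\subsection{A McShane inequality}

\subsubsection*{The position of a ray}

Let $\cD\subset\hat\cH$ be the space of vectors on which the forms $Q[\bet_\kappa]$ of all corners of $\tau$ are finite. By Proposition \ref{prop:add}, it does not depend on $\tau$.

\begin{proposition}\label{prop:h}
For each $\psi\in\cD$ there is a real function $h_\psi$ on the set of rays such that
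\[
h_\psi(r')-h_\psi(r)=Q[\bet_\kappa](\psi)
\]
for every corner $\kappa=[r,r']$ of every triangulation. For any two rays $r<r'$, some triangulation has a corner $\kappa$ with left endpoint $r$ such that $h_\psi(r')-h_\psi(r)\ge Q[\bet_\kappa](\psi)$.
\end{proposition}

\begin{proof}
On the rays of one triangulation the formula determines a function up to a constant. By Proposition \ref{prop:add}, the constant after a move can be chosen uniquely so that the two functions agree on their common rays. Around a square or pentagon some ray is present throughout, so the constant returns to its initial value. By Theorem \ref{thm:flip}, the constants can therefore be chosen consistently for all triangulations. By its last statement, the value at a ray is then independent of the triangulation.

Call two rays compatible if their arcs do not cross, so that they belong to a common triangulation. For compatible rays the inequality is clear. It therefore suffices to join $r<r'$ by an increasing chain of rays in which neighbours are compatible. We use the usual surgery of arcs \cite{Hat}, and induction on the intersection number $i(a,b)$ of the arcs $a$ of $r$ and $b$ of $r'$.

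Suppose that $i(a,b)>0$. Descend from $\infty$ along the line over $r$ until it first meets a lift of $b$. This lift has endpoints $v_0<r<v$. As $b$ is simple, it does not cross the line over $r'$, so $v\le r'$. Continue along it to $v$. The resulting path projects to an embedded arc $b'$, so $v$ is a ray. After a small push, $b'$ is disjoint from $b$ and meets $a$ in fewer than $i(a,b)$ points. In particular $v\ne r'$. By induction there is a chain from $r$ to $v$, and we append $r'$.
\end{proof}

\subsubsection*{The gap of a loop}

Let $r$ be a loop ray with loop $a$, and let $\bar r\in(r,r+1)$ be the ray of the other end of $a$. Choose a triangulation containing $a$. Let $\kappa_1$ and $\kappa_2$ be its first and last corner in $[r,\bar r]$, and put $\ba_r=\bet_{\kappa_1}+\bet_{\kappa_2}$. Classically, $e^{-\ba_r}$ is the squared lambda length of $a$. The forms
\begin{equation}\label{eq:HP}
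\sum_{\kappa\subset[r,r+1]}Q[\bet_\kappa]\qquad\text{and}\qquad\sum_{\kappa\subset[r,\bar r]}Q[\bet_\kappa-\ba_r]
\end{equation}
are closed and densely defined. They determine injective positive self-adjoint operators $H_r$ and $P_r$, respectively.

\begin{lemma}\label{lem:inv}
The operators $H_r$ and $P_r$ depend only on $r$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:flip} it suffices to consider a move along an edge $\alpha\neq a$. For $H_r$ the claim is Proposition \ref{prop:add}.

On $S$, the corners $\kappa_1$ and $\kappa_2$ lie in the same triangle, at the two ends of its side $a$. The base of $\kappa_1$ is the left side of $\kappa_2$, and the right side of $\kappa_1$ is the base of $\kappa_2$. Hence $d_{\kappa_1}+d_{\kappa_2}$ is supported on $a$, and $\ba_r$ commutes with $\bx^\alpha$.

If $\alpha$ is the base of $\kappa_1$, then \eqref{eq:rule} adds $\bx^\alpha$ to the operator of the first corner and subtracts it from that of the last. In all other cases it changes neither. So $\ba_r$ is unchanged by the move. The family $\bet_\kappa-\ba_r$ therefore transforms by the same rule as $\bet_\kappa$ and has the same commutators with $\bx^\alpha$. The first paragraph of the proof of Proposition \ref{prop:add} applies to it and proves the claim for $P_r$.
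\end{proof}

The operator $P_r^{-1}$ bounds from below the width of every corner which starts at $r$. This leads to the following inequality.

\begin{theorem}\label{thm:McS}
For all $\psi\in\cD$ and all rays $v<v'$,
\[
\sum_{\text{loop rays }r\in[v,v')}\|P_r^{-1/2}\psi\|^2\;\le\;h_\psi(v')-h_\psi(v).
\]
\end{theorem}

\begin{proof}
In any triangulation containing the loop of $r$, the term $\kappa=\kappa_2$ in \eqref{eq:HP} gives $\|P_r^{1/2}\zeta\|^2\ge Q[-\bet_{\kappa_1}](\zeta)$. For $\zeta$ in the form domain of $P_r$, it follows that
\[
|\langle\zeta,\psi\rangle|^2\le Q[-\bet_{\kappa_1}](\zeta)\,Q[\bet_{\kappa_1}](\psi)\le\|P_r^{1/2}\zeta\|^2\,Q[\bet_{\kappa_1}](\psi).
\]
Thus $\psi$ is in the domain of $P_r^{-1/2}$, and $\|P_r^{-1/2}\psi\|^2\le Q[\bet_{\kappa_1}](\psi)$. By Proposition \ref{prop:h},
\[
\|P_r^{-1/2}\psi\|^2\le h_\psi(r')-h_\psi(r)\qquad\text{for every ray }r'>r.
\]
Given finitely many loop rays in $[v,v')$, apply this with $r'$ the next one, or $v'$ for the last. The sum telescopes, and $h_\psi$ is non-decreasing by Proposition \ref{prop:h}.
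\end{proof}

\section{Mapping class group representations}

Theorem \ref{thm:McS} controls a sum over loops. We iterate it to control a sum over mapping classes, remove the auxiliary variable $u$, and then compare the three gravitational representations.

\subsection{Square-integrability}

\subsubsection*{An estimate on the extended Hilbert space}

Let $\tilde\Gamma$ be the group of homeomorphisms of $\R$ induced by those lifts of pure mapping classes which fix $\infty$. Its elements are increasing and commute with $r\mapsto r+1$, and it surjects onto $\PMod(S)$.

For $\gamma\in\tilde\Gamma$, the horocyclic systems of $\tau_0$ and $\gamma\tau_0$ are irreducible, satisfy the same relations and have the same central values $l_2,\dots,l_s$. So there is a unitary $\hat U_\gamma$, unique up to a phase, which conjugates the first into the second. As \eqref{eq:qflip} and \eqref{eq:rule} are combinatorial, it conjugates the system of any $\tau$ into that of $\gamma\tau$. In particular it preserves $\cD$, commutes with $u=c^1(\bx)-l_1$, and satisfies
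\begin{equation}\label{eq:cov}
\hat U_\gamma H_r\hat U_\gamma^{-1}=H_{\gamma r},\qquad \hat U_\gamma P_r\hat U_\gamma^{-1}=P_{\gamma r}.
\end{equation}

Let $r_1<\dots<r_n<r_1+1$ be the loop rays of $\tau_0$ in one period. An element of $\tilde\Gamma$ which fixes them preserves the lift of $\tau_0$ and one of its oriented edges, and is therefore trivial. Hence $\gamma$ is determined by $(\gamma r_1,\dots,\gamma r_n)$. The set
\[
B=\{\gamma\in\tilde\Gamma:\ |\gamma r_1-r_1|<1\}
\]
is closed under inversion and contains a lift of every pure mapping class. Let $\hat\cG\subset\cD$ be the span of the Gaussians in $\hat\cH$.

\begin{proposition}\label{prop:ext}
For each $\xi\in\hat\cG$ there is a constant $C_\xi$ such that
\[
\sum_{\gamma\in B}|\langle\hat U_\gamma\xi,\psi\rangle|^2\le C_\xi\,\big(h_\psi(r_1+1)-h_\psi(r_1-1)\big)\qquad\forall\psi\in\cD .
\]
\end{proposition}

\begin{proof}
For loop rays $v$ and $r\in[v,v+1)$, define $J_{r,v}$ by
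\[
J_{r,v}\,H_v^{1/2}\psi=P_r^{-1/2}\psi\qquad(\psi\in\cD),
\]
and by zero on the orthogonal complement of $H_v^{1/2}\cD$. Since $\|H_v^{1/2}\psi\|^2=h_\psi(v+1)-h_\psi(v)$, Theorem \ref{thm:McS} shows that these operators extend to $\hat\cH$ with $\sum_r\|J_{r,v}f\|^2\le\|f\|^2$. Hence $L_{r,v}=J_{r,v}J_{v,v}^*$ satisfies
\begin{equation}\label{eq:L}
\sum_{r\in[v,v+1)}\|L_{r,v}f\|^2\le\|f\|^2,\qquad \hat U_\gamma L_{r,v}\hat U_\gamma^{-1}=L_{\gamma r,\gamma v},
\end{equation}
where the second identity follows from \eqref{eq:cov}.

Now let $r,v$ be loop rays of $\tau_0$. Computing \eqref{eq:HP} in $\tau_0$ shows that $H_v$, $P_v$ and $P_r$ act on $\hat\cG$ as finite sums of exponentials, and so preserve it. For $\zeta\in\hat\cG$ we have
\[
J_{v,v}H_v^{1/2}P_v\zeta=P_v^{1/2}\zeta,\qquad J_{r,v}^*P_r^{1/2}H_v\zeta=H_v^{1/2}\zeta .
\]
The first identity holds by definition. In the second, both sides lie in the closure of $H_v^{1/2}\cD$, and both have inner product $\langle H_v\zeta,\psi\rangle$ with $H_v^{1/2}\psi$. Together they give
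\[
L_{r,v}^*\,P_r^{1/2}(H_vP_v\zeta)=P_v^{1/2}\zeta .
\]
Applying this $n-1$ times, we find a vector $\xi'$ with $P_{r_1}^{1/2}\xi=L^*_{r_2,r_1}\cdots L^*_{r_n,r_{n-1}}\xi'$. For $\psi\in\cD$ it follows that
\[
\langle\hat U_\gamma\xi,\psi\rangle=\langle\hat U_\gamma P_{r_1}^{1/2}\xi,\,P_{\gamma r_1}^{-1/2}\psi\rangle
=\langle\hat U_\gamma\xi',\,L_{\gamma r_n,\gamma r_{n-1}}\cdots L_{\gamma r_2,\gamma r_1}P_{\gamma r_1}^{-1/2}\psi\rangle .
\]
As $\gamma$ is determined by the rays $v_j=\gamma r_j$, the sum in the statement is at most
\[
\|\xi'\|^2\sum_{v_1,\dots,v_n}\|L_{v_n,v_{n-1}}\cdots L_{v_2,v_1}P_{v_1}^{-1/2}\psi\|^2,
\]
taken over all loop rays with $v_1\in[r_1-1,r_1+1)$ and $v_{j+1}\in[v_j,v_j+1)$. Sum successively over $v_n,\dots,v_2$ using \eqref{eq:L}, and then over $v_1$ using Theorem \ref{thm:McS}.
\end{proof}

\subsubsection*{Fixing the boundary length}

The cusped theory is a single fibre of $\hat\cH$, so a statement for almost every $u$ would not suffice. We reach this fibre by a Fourier form of the three lines theorem. For a projective representation with $U_\varphi U_\chi=\omega(\varphi,\chi)U_{\varphi\chi}$, let $\lambda_\omega(\varphi)\delta_\chi=\omega(\varphi,\chi)\delta_{\varphi\chi}$ be the twisted regular representation.

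\begin{theorem}\label{thm:L2}
For every $\hbar>0$ and all boundary lengths $l\in\R^s$,
\begin{equation}\label{eq:L2}
\sum_{\varphi\in\PMod(S)}|\langle U_\varphi\xi,\psi\rangle|^2<\infty\qquad\forall\xi,\psi\in\cG .
\end{equation}
The representation $U$ of $\PMod(S)$ is contained in $\lambda_\omega^{\oplus\infty}$. For $l=0$ the same holds for $U$ as a projective representation of $\Gamma$.
\end{theorem}

\begin{proof}
Put $\hat\xi=e^{-u^2}\otimes\xi$ and $\hat\psi=e^{-u^2}\otimes\psi$, and for $\sigma\in\R$ let
\[
f_\gamma(\sigma)=\langle\hat U_\gamma\hat\xi,e^{i\sigma u}\hat\psi\rangle .
\]
By \eqref{eq:model}, multiplying a vector by $e^{i\sigma u}$ multiplies each form $Q[\bet_\kappa]$ of $\tau_0$ by $e^{4\pi\hbar\sigma}$. Proposition \ref{prop:ext} therefore gives $\sum_{\gamma\in B}|f_\gamma(\sigma)|^2\le Ce^{4\pi\hbar\sigma}$. Since $\hat U_\gamma$ commutes with $u$, we also have $|f_\gamma(\sigma)|=|\langle\hat U_{\gamma^{-1}}\hat\psi,e^{-i\sigma u}\hat\xi\rangle|$. As $B=B^{-1}$, the proposition gives the same bound with $-\sigma$, after enlarging $C$. Thus
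\begin{equation}\label{eq:decay}
\sum_{\gamma\in B}|f_\gamma(\sigma)|^2\le Ce^{-4\pi\hbar|\sigma|}.
\end{equation}

The operator $\hat U_\gamma$ is a direct integral of unitaries $\hat U_\gamma(u)$ on $\cH$. With $m_\gamma(u)=\langle\hat U_\gamma(u)\xi,\psi\rangle$ we have $f_\gamma(\sigma)=\int e^{i\sigma u-2u^2}m_\gamma(u)\,du$. Let $B'\subset B$ be finite. Fourier inversion for functions with values in $\ell^2(B')$ and \eqref{eq:decay} give
\begin{equation}\label{eq:ae}
\sum_{\gamma\in B'}|m_\gamma(u)|^2\le C'e^{4u^2}\qquad\text{for almost every }u,
\end{equation}
with $C'$ independent of $B'$.

We claim that $|m_\gamma|$ has a continuous version with value $|\langle U_\varphi\xi,\psi\rangle|$ at $u=0$, where $\varphi$ is the mapping class of $\gamma$. Write $\bx$ again for the Weyl system on $\cH$. Moves act fibrewise, so for almost every $u$ the operator $\hat U_\gamma(u)$ represents $\varphi$ for the irreducible system $\bx+ut$. This determines it up to a phase.

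Choose moves from $\tau_0$ to $\varphi\tau_0$, and let $A$ be their total linear part, with edges relabelled by $\varphi$. There is a unitary $M$ with $M\bx M^{-1}=A\bx$. Since $At-t\in\Ker c$ is a combination of rows of $\varepsilon$, there is a linear combination $\bw$ of the $\bx^\alpha$ such that $e^{iu\bw}M$ conjugates $\bx+ut$ into $A(\bx+ut)$. By \eqref{eq:qflip}, $\hat U_\gamma(u)$ agrees up to a phase with
\[
\Phi(\bv_1+b_1u)\cdots\Phi(\bv_k+b_ku)\,e^{iu\bw}M
\]
for fixed linear combinations $\bv_j$ of the $\bx^\alpha$ and real numbers $b_j$. This operator is strongly continuous in $u$ and represents $\varphi$ on the fibre $u=0$, which proves the claim. So \eqref{eq:ae} holds at $u=0$, and exhausting $B$ gives \eqref{eq:L2}.

For $\xi\in\cG$, let $T_\xi\psi=\sum_\varphi\langle U_\varphi\xi,\psi\rangle\delta_\varphi$ on its maximal domain. This is the adjoint of $\delta_\varphi\mapsto U_\varphi\xi$, so it is closed and intertwines $U$ with $\lambda_\omega$. By \eqref{eq:L2} it is densely defined. The partial isometry in its polar decomposition is a bounded intertwiner whose kernel is orthogonal to $\xi$. Letting $\xi$ run through a dense sequence and taking a weighted direct sum, we obtain an injective bounded intertwiner into $\lambda_\omega^{\oplus\infty}$. Its polar part is an isometric one.

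For $l=0$, the same argument applies to the image $\Gamma_0$ of $\PMod(S)$ in $\Gamma$. As $\Gamma_0$ has finite index, $U$ is contained in the representation induced from its restriction to $\Gamma_0$. Induction takes the twisted regular representation of $\Gamma_0$ to that of $\Gamma$.
\end{proof}

\subsection{Dependence on the cosmological constant}

\subsubsection*{A vector fixed by a Dehn twist}

The de Sitter representation behaves differently. The vector in the next proof is the one which computes the Schur index of pure $\mathrm{SU}(2)$ gauge theory in \cite{CS}. Its invariance is in line with the spherical vectors of Gaiotto and Teschner \cite{GT}.

\begin{proposition}\label{prop:dS}
Some Dehn twist about an essential, non-peripheral curve fixes a non-zero vector of $\rho_1^\hbar$.
\end{proposition}

\begin{proof}
Take a non-separating curve if $g\geq1$, and a curve with at least two punctures on each side if $g=0$. It is the core of an annulus with one ideal vertex on each boundary component. Let $\tau$ be a triangulation which divides this annulus into two triangles by edges $\alpha,\beta$, labelled so that $n^+_{\alpha\beta}=2$ and $n^-_{\alpha\beta}=0$. The move along $\alpha$ produces $\tau'=D\tau$, where $D$ is the Dehn twist or its inverse, and $D$ takes $\alpha$ to $\beta$ and $\beta$ to the new edge. Put
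\[
\Omega_\tau=\sum_{a,b\ge0}k_ak_b\,q^{2ab}\,|a\varepsilon^\alpha+b\varepsilon^\beta\rangle .
\]
This vector is non-zero and square-summable, since $k_a=O(q^a)$ and $\varepsilon^\alpha,\varepsilon^\beta$ are independent. Its definition is symmetric in the two edges, so relabelling by $D$ takes $\Omega_\tau$ to $\Omega_{\tau'}$.

The Poisson map $A_\alpha$ has $x'^\alpha=-x^\alpha$ and $x'^\beta=x^\beta$, so it takes $-\varepsilon^\alpha,\varepsilon^\beta$ to $\varepsilon'^\alpha,\varepsilon'^\beta$. On the line $b\varepsilon^\beta+\Z\varepsilon^\alpha$, the operator $Z^\alpha$ is $q^{2b}$ times the shift by $\varepsilon^\alpha$. For $b\ge0$ it has norm at most $1$ there, and hence
\[
\Omega_{\tau'}\circ A_\alpha=\sum_{b\ge0}k_b\,e_q(Z^{\alpha*})|b\varepsilon^\beta\rangle,\qquad
\Omega_\tau=\sum_{b\ge0}k_b\,e_q(Z^\alpha)|b\varepsilon^\beta\rangle .
\]
The operator $F_1(Z^\alpha)=e_q(Z^\alpha)e_q(Z^{\alpha*})^{-1}$ takes the first vector to the second. So $K_\alpha\Omega_{\tau'}=\Omega_\tau$, which means $\rho_1^\hbar(D)\Omega_\tau=\Omega_\tau$.
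\end{proof}

\subsubsection*{Comparison of the three representations}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $S$ have genus $g$ and $s\geq1$ punctures, with $3g-3+s\ge1$, and let $\hbar>0$.
\begin{enumerate}
\item The representations $\rho^\hbar_{-1}$ and $\rho_0$ of $\Mod(S)$ are unitarily equivalent. Both are equivalent to a countably infinite multiple of the regular representation $\lambda$ of $\Gamma$. In particular, the class of $\rho^\hbar_{-1}$ does not depend on $\hbar$.
\item The representation $\rho_1^\hbar$ is not equivalent to them, even up to phases.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Gamma$ acts on $\cT(S)$ faithfully and properly discontinuously by analytic maps preserving volume. It therefore acts freely outside a null set, with a measurable fundamental domain $\mathcal F$. Hence $L^2(\cT(S))\cong\ell^2(\Gamma)\otimes L^2(\mathcal F)$ and $\rho_0\cong\lambda^{\oplus\infty}$.

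Let $U$ be the projective representation of $\Gamma$ for $l=0$. As in Fell's absorption principle, the unitary $\delta_\varphi\otimes\psi\mapsto\delta_\varphi\otimes\overline U_\varphi\psi$ gives
\begin{equation}\label{eq:Fell}
\lambda^{\oplus\infty}\cong\lambda_\omega\otimes\overline U .
\end{equation}
With \eqref{eq:double} and Theorem \ref{thm:L2}, this shows that $\rho^\hbar_{-1}$ is contained in $\lambda^{\oplus\infty}$.

All non-trivial conjugacy classes of $\Gamma$ are infinite. Indeed, since $N$ is finite, an element with finite class lifts to a mapping class which commutes with a non-zero power of each Dehn twist. It then fixes all simple closed curves. As their lengths separate the points of $\cT(S)$, it lies in $N$.

Consequently $\lambda$ and $\lambda_\omega$ generate factors of type $\mathrm{II}_1$. Separable modules over such a factor are classified, and ordered by inclusion, by their von Neumann dimension in $[0,\infty]$. This dimension is additive and equals $1$ for the regular module \cite[Chapter 3]{GHJ}. By Theorem \ref{thm:L2}, $U$ is a non-zero module over the twisted factor, so $U^{\oplus k}$ contains $\lambda_\omega$ for some finite $k$. By \eqref{eq:Fell}, $(\rho^\hbar_{-1})^{\oplus k}$ contains $\lambda^{\oplus\infty}$. Thus $\rho^\hbar_{-1}$ has infinite dimension and is equivalent to $\lambda^{\oplus\infty}$.

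An element of infinite order has no eigenvector in $\lambda^{\oplus\infty}$. The second claim therefore follows from Proposition \ref{prop:dS}.
\end{proof}

A module over a $\mathrm{II}_1$ factor has no irreducible submodule. Moreover, by \eqref{eq:double} the matrix coefficients of $\rho^\hbar_{-1}$ on simple tensors are products of two coefficients of $U$ or $\overline U$. Theorem \ref{thm:L2} and the Cauchy-Schwarz inequality thus have the following consequences.

\begin{corollary}
For $l=0$, the operators $U_\varphi$ generate a factor of type $\mathrm{II}_1$, and $U$ has no irreducible subrepresentation. For $f,f'$ in the algebraic tensor product $\cG\otimes\overline\cG$ of $\cG$ with its complex conjugate, which is dense, the series $\sum_{\varphi\in\PMod(S)}\langle\rho^\hbar_{-1}(\varphi)f,f'\rangle$ converges absolutely.
\end{corollary}

\appendix

\section{The pentagon relation for the continuous de Sitter operator}\label{app}

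For $\Lambda=1$, Kim and Scarinci \cite{KS} keep the continuous Hilbert space and use in \eqref{eq:K} the function
\[
F(z)=\Psi(z)/\overline{\Psi(z)},\qquad \Psi(z)=e_q(e^z)/e_{\tilde q}(e^{z/i\hbar}),\qquad z=x+iy,\quad\tilde q=e^{-\pi/\hbar}.
\]
The identity \eqref{eq:five} for this function is asserted in \cite[Proposition 6.16]{KS}, as quoted in \cite[Section 3]{Kim}. We show that it fails. The obstruction is of the same kind as the spectral condition in \cite{W92}. The cases $\Lambda\le0$ of \cite{KS} are not affected.

\begin{proposition}
Let $\hbar>0$ and $z_j=x_j+iy_j$, where $[x_1,y_2]=[y_1,x_2]=\pi i\hbar$ and the other commutators vanish. There is no constant $\mu$ with $F(z_1)F(z_2)=\mu F(z_2)F(z_1+z_2)F(z_1)$.
\end{proposition}

\begin{proof}
We may work on $L^2(\R^2)$, with $z_2=x+iy$, $x_1=\pi i\hbar\,\partial_y$ and $y_1=\pi i\hbar\,\partial_x$. Suppose that the identity holds. Conjugating by $e^{i(ax+by)}$, we may replace $z_1$ by $z_1+w$ for any $w\in\C$. Take $w=\sigma-2\pi ik$ with $\sigma\in\R$, and let the integer $k$ tend to $+\infty$. Then $F(z+w)\to F_1(e^{z+\sigma})$ almost everywhere, and strong convergence gives
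\[
F_1(e^{z_1+\sigma})F(z_2)=\mu\,F(z_2)\,F_1(e^{z_1+z_2+\sigma})\,F_1(e^{z_1+\sigma}).
\]
Letting $\sigma\to-\infty$ shows that $\mu=1$.

Let $I=(\pi\hbar/2,3\pi\hbar/2)$, $f=1_I(x)e^{-y^2}$ and $\psi=F(z_2)f$. The function $f$ lies in the domains of $e^{x_1}$ and $e^{x_1+x_2}$, and $|F_1(Z)-1|\le C|Z|$. The identity therefore implies
\[
\|(F_1(e^{z_1+\sigma})-1)\psi\|=O(e^\sigma)\qquad(\sigma\to-\infty).
\]
Since $e^{-\sigma}(F_1(e^\sigma Z)-1)\to k_1(Z-\bar Z)$, Fatou's lemma shows that $\psi$ lies in the domain of the function $e^{x_1}\sin y_1$ of $z_1$.

Bounded functions $\chi(x_1)$ preserve the support $I\times\R$, and $e^{\pm iy_1}$ move it to two disjoint strips. So $\|\sin(y_1)\chi(x_1)\psi\|^2=\frac12\|\chi(x_1)\psi\|^2$. Taking for $\chi$ truncations of the exponential, we see that $\psi$ lies in the domain of $e^{x_1}$. Hence, for almost every $x\in I$, the function $y\mapsto F(x+iy)$ extends holomorphically to $0<\Im y<\pi\hbar$.

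Its meromorphic continuation is $\Psi(x+iy)/\overline{\Psi(x+i\bar y)}$. The function $\Psi$ has a pole at $z_0=\pi\hbar-\pi i$. For $x=\pi\hbar+\delta$ with small $\delta>0$, the numerator therefore has a pole at $y=-\pi+i\delta$, where the denominator has the finite value $\overline{\Psi(z_0+2\delta)}$. This is a contradiction.
\end{proof}

\end{document}
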